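# Hurwitz Numbers with Arbitrary Ramification in High Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hurwitz problem asks for the number of connected coverings of the sphere with prescribed ramification or, equivalently, for the degrees of the strata in Hurwitz spaces. We solve it asymptotically for all strata at once, provided that the genus $g$ exceeds a sufficiently large constant multiple of the degree $n$. There is no further restriction on the number or the types of the degenerate critical values. The Hurwitz number equals an elementary product times the exponential of an explicit sum whose terms obey a geometric bound. The relative error is exponentially small in $g$, uniformly in the ramification. We deduce the sharp threshold for the elementary product alone to give the asymptotics. We also find the exponential growth rate for any fixed number of arbitrary profiles.

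## § 1. Introduction

### 1.1. The problem of Hurwitz

Hurwitz [9] asked how many connected $n$-sheeted coverings of the sphere have given ramification over given points. The Frobenius character formula, combined with inclusion–exclusion, answers the question in principle. In general, however, cancellations in the resulting sum hide even its order of magnitude. Kazaryan and Lando [10], building on [7], treated these numbers as degrees of strata in Hurwitz spaces. They sought simple answers valid for any number of degenerate critical values, and found them for the strata of codimension at most two in genus zero. Here we treat the strata of all codimensions, in high genus.

For fixed degree, large genus asymptotics go back to Hurwitz, and they were extended to several degenerate values in [6], [13], [1]. When both parameters grow, Louf and Teyssier [15] found the asymptotics for two degenerate values in the range $2g/n-\log n\to\infty$. The character bounds of Larsen and Shalev [12] apply when the monodromy permutations have sufficiently few short cycles; see also [14].

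For $g$ proportional to $n$, there are asymptotic results for related models, such as [3], [2]. They rely on recursions that are not available for general ramification. Chapuy, Louf and Walsh [4] estimated the number of possibly disconnected simple coverings in this regime. They showed that a typical such covering has no component with more than $O(n/\log n)$ sheets, and asked whether characters can say anything about the connected ones. We show that they can, for every type of ramification.

### 1.2. Ramification data and the expected number of coverings

A *ramification datum* of degree $n$ is a sequence $\mathcal C_1,\dots,\mathcal C_k$ of nontrivial conjugacy classes of the symmetric group $\mathfrak S_n$ whose product consists of even permutations. Its genus is defined by
$$2n+2g-2=\sum_i(n-\operatorname{cyc}\mathcal C_i),$$
where $\operatorname{cyc}$ counts cycles, fixed points included. Its *Hurwitz number* is
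$$
h=\sum_f\frac1{|\operatorname{Aut}f|}=\frac1{n!}\,\#\bigl\{(\sigma_i)\in\textstyle\prod\mathcal C_i:\ \sigma_1\cdots\sigma_k=1,\ \langle\sigma_1,\dots,\sigma_k\rangle\text{ is transitive}\bigr\},
$$
where $f$ runs over the corresponding connected coverings. By [10, Theorem 1.1], $h$ is the degree of the associated stratum, up to an explicit ratio of factorials.

If the product were equidistributed among the even permutations and transitivity were automatic, then $h$ would equal
$$
E=\frac{2\,|\mathcal C_1|\cdots|\mathcal C_k|}{(n!)^2}.
$$
Let $s_i$ be the number of points moved by an element of $\mathcal C_i$, and put
$$
K=\frac{s_1+\dots+s_k}{n}.
$$
Thus $K$ is the average number of branch points at which a sheet is moved. We have $Kn/2\le 2n+2g-2\le Kn$, so $K$ is large exactly when $g/n$ is large.

### 1.3. Main results

For $0\le j\le n/4$, consider the sequences $\Lambda=(\lambda^0;\lambda^1,\dots,\lambda^r)$, $r\ge0$, of nonempty partitions of total size $n$ in which the first row of $\lambda^0$ has length $n-j$. Let $\chi_\Lambda$ be the character of $\mathfrak S_n$ induced from $\chi_{\lambda^0}\times\dots\times\chi_{\lambda^r}$. Set
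$$
G_j=\sum_\Lambda(-1)^r\chi_\Lambda(1)^2\prod_{i=1}^k\frac{\chi_\Lambda(\mathcal C_i)}{\chi_\Lambda(1)},
$$
so that $G_0=1$, and define $a_j$ by the formal identity
$$
\log(1+G_1z+G_2z^2+\cdots)=a_1z+a_2z^2+\cdots .
$$
The number of summands in $G_j$ is at most exponential in $j$ and is independent of $n$. Only cycles of length at most $j$ enter these summands. For example,
$$
a_1=(n-1)^2\prod_i\Bigl(1-\frac{s_i}{n-1}\Bigr)-n^2\prod_i\Bigl(1-\frac{s_i}{n}\Bigr).\tag{1.1}
$$

**Theorem 1.1.** *There are absolute constants $K_0,C,c,\delta>0$ such that every ramification datum with $n\ge5$ and $K\ge K_0$ satisfies*
$$
h=E\,\exp\Bigl(\sum_{1\le j\le\delta n}a_j+\varepsilon\Bigr),\qquad|\varepsilon|\le e^{-cKn}\le e^{-2cg}.\tag{1.2}
$$
*Moreover, for $1\le j\le\delta n$,*
$$
|a_j|\le\frac nK\Bigl(CK^2e^{-K+CKj/n}\Bigr)^j\le n\,e^{-Kj/2}.\tag{1.3}
$$
*In particular, this holds for every datum with $n\ge5$ and $g\ge K_0n/2$.*

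By (1.3), the first $O(\log n)$ terms already give an asymptotic equivalent of $h$. If $K$ is of order $\log n$, a bounded number of terms suffices.

**Corollary 1.2.** *Consider any sequence of ramification data with $n\to\infty$.*

(i) *If $K\ge(\frac12+\eta)\log n$ for a fixed $\eta>0$, then $h\sim Ee^{a_1}$.*

(ii) *If $K-\log n-\log\log n\to+\infty$, then $h\sim E$.*

(iii) *The threshold in* (ii) *is sharp: if all branch points are simple and $K-\log n-\log\log n\to t\in\mathbb R$, then $h/E\to\exp(-e^{-t})$.*

The range treated in [15] corresponds to $K-2\log n\to\infty$. Below that range both terms of (1.1) can be large, but they nearly cancel.

**Corollary 1.3.** *Fix $m$, and consider data consisting of $m$ arbitrary classes and $T$ simple branch points. Suppose that $n\to\infty$ and $T/n\to\tau\in[K_0,\infty)$. Suppose also that, for each $\ell$, the number of $\ell$-cycles in the $i$th class, divided by $n$, tends to $x_{i,\ell}$. Then*
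$$
\frac1n\log\frac hE\longrightarrow\sum_{j\ge1}e^{-2j\tau}F_j(\tau,x),
$$
*where $F_j$ is a universal polynomial in $\tau$ and the $x_{i,\ell}$ with $\ell\le j$. The $j$th term is at most $e^{-j\tau}$ in absolute value, and*
$$
F_1=-(2+2\tau)\prod_ix_{i,1}-\sum_i(1-x_{i,1})\prod_{i'\ne i}x_{i',1}.
$$

### 1.4. The method and the plan of the paper

Disconnected coverings can outnumber connected ones by a factor $e^{cn\log n}$, so they must be cancelled exactly before anything is estimated. In § 2 we introduce a norm adapted to this cancellation. In § 3 we write $h/E$ as $\sum G_j$ plus a remainder that is bounded with respect to this norm. The numbers $a_j$ are estimated in § 4, and the remainder in § 5. The results are assembled in § 6.

Several ingredients are borrowed. Partitioned permutations come from [5]. Expansions over representations with a long first row are used for unramified coverings in [17]. The identity behind Lemma 3.2 is a form of Okounkov's formula for the one-point function of the Schur measure [18]. Lemma 4.4 is a uniform estimate in the spirit of Féray's cumulant bounds [8]. Besides standard facts on symmetric functions [16] and ribbon graphs [11], the proof uses two published results, Penrose's tree inequality and Roichman's character bound. Both are stated where they are needed.

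Below, $C$ and $c$ denote positive absolute constants that may change from line to line. We write $[n]=\{1,\dots,n\}$ and $(n)_t=n(n-1)\cdots(n-t+1)$. Permutations are composed from right to left. The permutations $\sigma_i$ are independent and uniformly distributed in $\mathcal C_i$.

## § 2. The excess of a product of permutations

### 2.1. Partitioned permutations

A *partitioned permutation* is a pair $x=(\rho,\pi)$, where $\pi$ is a set partition and $\rho$ is a permutation preserving each block of $\pi$. The product and the *excess* are defined by
$$
(\rho,\pi)(\rho',\pi')=(\rho\rho',\pi\vee\pi'),\qquad \operatorname{ex}(\rho,\pi)=\operatorname{cyc}\rho-|\pi|\ge0 .
$$
Let $\hat\sigma$ denote $\sigma$ together with its partition into cycles. Then $\hat\sigma_1\cdots\hat\sigma_k$ records the product of the $\sigma_i$ and the orbits of the group they generate.

**Lemma 2.1.** *Let $\tau_1,\dots,\tau_l$ be independent and uniform in conjugacy classes of $\mathfrak S_m$. Put $S=\sum|\operatorname{supp}\tau_i|$ and $x=\hat\tau_1\cdots\hat\tau_l$. Then, for every integer $q\ge0$,*
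$$
\mathbb P(\operatorname{ex}x\ge q)\le\bigl(C(1+S/m)\bigr)^{3m}m^{-q}.
$$
*If we also require $\sum|U\cap\operatorname{supp}\tau_i|\ge t$, where $U\subset[m]$ and $t\ge m$ are given, then the bound may be multiplied by $2^S(|U|/m)^{t-m}$.*

*Proof.* It suffices to treat the event $\operatorname{ex}x=q$ with $q<m$. Take a set $X_i$ carrying a fixed-point-free permutation $u_i$ with the same nontrivial cycle lengths as $\tau_i$. We obtain $\tau_i$ by transporting $u_i$ along a uniformly random injection $\phi_i:X_i\to[m]$.

Form the usual bipartite ribbon graph. Its white vertices are the points of $[m]$, and its black vertices are the cycles of the $u_i$. Each $\xi\in X_i$ is an edge joining its cycle to $\phi_i(\xi)$. Edges are cyclically ordered by $u_i$ at black vertices and by decreasing $i$ at white vertices. The components are the orbits, and the faces correspond to the cycles of $\tau_1\cdots\tau_l$. Here an isolated vertex counts as a component with one face.

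If $\operatorname{ex}x=q$, a spanning forest of the dual graph gives a set $\Delta$ of $q$ edges whose deletion leaves every component connected, with a single face. There are at most $\binom Sq$ possible sets $\Delta$. Fix one, and condition on the white ends of all the other edges. The graph without $\Delta$ is then known.

The edges of $\Delta$ must be disjoint chords of its faces, and the positions of their black ends are known. There are at most $\binom{S+q}q$ ways to specify how many white ends lie in each white corner. After that there are at most $4^q$ noncrossing pairings of the ends. Hence at most $4^q\binom{S+q}q$ extensions of the $\phi_i$ to $\Delta$ are admissible.

With $q_i=|\Delta\cap X_i|$, each extension has conditional probability
$$\prod_i\frac1{(m-|X_i|+q_i)_{q_i}}.$$
A factor with $|X_i|\le m/2$ is at most $(2/m)^{q_i}$. There are at most $2S/m$ other factors, each at most $1/q_i!$. If their $q_i$ add up to $q'$, the multinomial theorem gives, for these indices,
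$$
\prod\frac{m^{q_i}}{q_i!}\le\frac{(2S)^{q'}}{q'!}\le e^m(1+2S/m)^m .
$$
Both binomial coefficients above are at most $(e(1+S/m))^m$. This proves the first assertion.

In the second assertion, at least $t-m$ of the edges on which we conditioned must end in $U$. Any $t'$ given edges end in $U$ with probability at most $(|U|/m)^{t'}$, and there are $2^S$ sets of edges. ∎

### 2.2. The norm

For a function $f$ on the partitioned permutations of $[n]$, put
$$
\|f\|=\sum_x|f(x)|\,n^{\operatorname{ex}x}.
$$
By Lemma 2.1, for $K\ge1$ the law of the product of any subsequence of the $\hat\sigma_i$ has norm at most $(CK)^{3n}$.

**Corollary 2.2.** *If $f$ is invariant under conjugation, then the convolution satisfies $\|f*f'\|\le C^n\|f\|\,\|f'\|$.*

*Proof.* The partition in $x=(\rho,\pi)$ is obtained from the cycles of $\rho$ by $\operatorname{ex}x$ mergers. Hence
$$
\operatorname{ex}(xx')\le\operatorname{ex}x+\operatorname{ex}x'+\operatorname{ex}(\hat\rho\hat\rho').
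$$
Average over the conjugates of $x$. The distribution of the last term does not change if $\rho'$ is also conjugated at random. Lemma 2.1, with $S\le2n$, now gives $\mathbb E\,n^{\operatorname{ex}(\hat\rho\hat\rho')}\le C^n$. ∎

## § 3. Separating the representations with a long row

### 3.1. The main term and the remainder

For a permutation $\rho$ of an $m$-element set, put
$$
Q_p(\rho)=\sum_{\lambda\vdash m,\ \lambda_1=p}\chi_\lambda(1)\chi_\lambda(\rho).
$$
For a partitioned permutation of $[n]$ and $j\le n/4$, put
$$
L_j(\rho,\pi)=\sum_A(-1)^{b(A)}(n)_{|A|}\,Q_{n-j}(\rho|_{A^c}).\tag{3.1}
$$
Here $A$ runs over the unions of blocks of $\pi$ that are fixed pointwise by $\rho$, and $b(A)$ is the number of blocks in $A$. Only the sets with $|A|\le j$ contribute.

**Lemma 3.1.** *We have $G_j=\mathbb E\,L_j(\hat\sigma_1\cdots\hat\sigma_k)$.*

*Proof.* Let $\chi_\Lambda$ be induced from the character $\chi$ of $\Gamma=\mathfrak S_{n_0}\times\dots\times\mathfrak S_{n_r}$. The element $\mathbb E[\mathbf 1_\Gamma(\sigma_i)\sigma_i]$ is central in $\mathbb C\Gamma$. It acts in the representation with character $\chi$ by the scalar $\chi_\Lambda(\mathcal C_i)/\chi_\Lambda(1)$. So the summand of $G_j$ equals
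$$
(-1)^r[\mathfrak S_n:\Gamma]^2\,\mathbb E\bigl[\mathbf 1(\text{all }\sigma_i\in\Gamma)\,\chi(1)\chi(\rho)\bigr],\qquad\rho=\sigma_1\cdots\sigma_k .
$$
Summation over $\lambda^1,\dots,\lambda^r$ of given sizes forces $\rho$ to be trivial on the union $A$ of the last $r$ blocks, and gives the factor $n_1!\cdots n_r!$. This factor times $[\mathfrak S_n:\Gamma]$ is $(n)_{|A|}$. The second copy of $[\mathfrak S_n:\Gamma]$ counts the ordered set partitions of this type. Summation over $\lambda^0$ gives $Q_{n-j}$. Finally, the sum of $(-1)^r$ over all ordered partitions of $b$ orbits into $r$ nonempty groups is $(-1)^b$. ∎

Let $n\ge5$ and fix an integer $0\le J\le n/4$. Define
$$
R(\rho,\pi)=n!\,\mathbf 1(\rho=1,\ |\pi|=1)-(1+\operatorname{sgn}\rho)\sum_{j=0}^JL_j(\rho,\pi).
$$
Since $\sigma_1\cdots\sigma_k$ is even, Lemma 3.1 gives
$$
\frac hE=\sum_{j=0}^JG_j+\frac12\,\mathbb E\,R(\hat\sigma_1\cdots\hat\sigma_k).\tag{3.2}
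$$

### 3.2. Two properties of the remainder

**Lemma 3.2.** *For $m\le2p$, the average of $|Q_p|$ over $\mathfrak S_m$ is at most $C^m$. Moreover, $|R(x)|\le C^nn^{\operatorname{ex}x}$.*

*Proof.* We write $\mathsf s,\mathsf h,\mathsf e,\mathsf p$ for the standard symmetric functions, and $\perp$ for the adjoint of multiplication. Expansion of the Jacobi–Trudi determinant along its first row gives
$$
\mathsf s_{(p,\nu)}=\sum_{a\ge0}(-1)^a\,\mathsf h_{p+a}\,\mathsf e_a^\perp\mathsf s_\nu .\tag{3.3}
$$
On the Cauchy kernel $\Pi=\sum\mathsf s_\nu(X)\mathsf s_\nu(Y)$, the operator $\mathsf e_a^\perp$ in one alphabet acts as multiplication by $\mathsf e_a$ in the other. The Leibniz rule for $\mathsf e_b^\perp$ therefore yields
$$
\sum_\nu\mathsf s_{(p,\nu)}(X)\,\mathsf s_{(p,\nu)}(Y)=\Pi\sum_{a,b,d\ge0}(-1)^{a+b}(\mathsf h_{p+a}\mathsf e_{b-d})(X)\,(\mathsf h_{p+b}\mathsf e_{a-d})(Y).
$$
In degree $m\le2p$ in each alphabet, the left side runs exactly over the partitions with first row $p$.

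Specialize $\mathsf s_\lambda(Y)$ to $\chi_\lambda(1)/|\lambda|!$, so that $\Pi$ becomes $\exp\mathsf p_1(X)$. The degree $m$ part of the triple sum, multiplied by $m!$, is a sum of at most $(m+1)^2$ products $\pm\mathsf h\mathsf e$ with binomial coefficients. It is thus the Frobenius characteristic of a class function $w_p$ on $\mathfrak S_m$ with $|w_p|\le(m+1)^24^m$. Passing to characters, we get
$$
Q_p(\rho)=\sum_{A\subset\operatorname{Fix}\rho}(m)_{|A|}\,w_p(\rho|_{A^c}),\qquad m\le 2p.\tag{3.4}
$$
A given set $A$ is fixed pointwise by the fraction $1/(m)_{|A|}$ of all permutations. This proves the first assertion.

Now substitute (3.4) into (3.1), and collect terms according to the union of the two sets. The signs cancel whenever this union contains a block of $\pi$. Hence
$$
L_j(\rho,\pi)=\sum_{\substack{A\subset\operatorname{Fix}\rho\\ A\text{ contains no block of }\pi}}(n)_{|A|}\,w_{n-j}(\rho|_{A^c}).
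$$
For such $A$, every block contains a cycle outside $A$, so $|A|\le\operatorname{ex}(\rho,\pi)$. The first term of $R$ is supported where the excess is $n-1$, and $n!\le n^{n-1}$. ∎

Call a partition of any $m\le n$ *long* if its first row or its first column has length at least $n-J$. The two cases exclude each other. We apply the same word to irreducible representations. By the branching rule, a representation without long components has none after restriction to a smaller symmetric group.

**Lemma 3.3.** *Let $B$ be contained in a block of $\pi$, with $|B|>J$. If $\varphi=\sum\varphi(\tau)\tau\in\mathbb C\mathfrak S_B$ has only long components, then $\sum_\tau\varphi(\tau)R(\tau\rho,\pi)=0$.*

*Proof.* Every set $A$ contributing to (3.1) is disjoint from $B$. On $\mathfrak S_{A^c}$, the function $(1+\operatorname{sgn})\sum_{j\le J}Q_{n-j}$ is the sum of $\chi_\lambda(1)\chi_\lambda$ over the long $\lambda$. The element $\varphi$ acts by zero in all other irreducible representations of $\mathfrak S_{A^c}$, so we may replace this sum by the regular character.

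This replacement is valid for every union $A$ of blocks disjoint from $B$. (If $|A|>J$, then $|B|<n-J$ and $\varphi=0$.) The second term of $R$ thus becomes $n!\,\mathbf 1(\tau\rho=1)\sum_A(-1)^{b(A)}$. The last sum is $1$ if $|\pi|=1$ and $0$ otherwise, so the two terms of $R$ cancel. ∎

## § 4. The logarithm of the main term

### 4.1. Marked diagrams

Fix distinct points $x_1,\dots,x_j,y_1,\dots,y_j$. A *marked permutation* of $[j]$ is a pair $(\tau,H)$ with $\tau\in\mathfrak S_j$ and $H\subset[j]$. For a random permutation $\sigma$, let $P(\tau,H)$ be the probability that
$$
\sigma(x_l)=x_{\tau(l)}\quad(l\notin H),\qquad\sigma(y_l)=x_{\tau(l)}\quad(l\in H).\tag{4.1}
$$
For $\sigma=\sigma_i$ we write $P_i$.

**Lemma 4.1.** *Let $\lambda=(p,\nu)\vdash m$ with $|\nu|=v\le p$, and let $\sigma$ be uniform in a conjugacy class of $\mathfrak S_m$. Define central elements of $\mathbb C\mathfrak S_v$ by*
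$$
O=\sum_{\tau,H}(-1)^{|H|}P(\tau,H)\,\tau,\qquad\Omega=\sum_{H\subset[v]}\sum_{\tau\in\mathfrak S_H}\frac{(-1)^{|H|}\operatorname{sgn}\tau}{(p+|H|)_{|H|}}\,\tau .
$$
*Then $\chi_\lambda(\sigma)/\chi_\lambda(1)=\chi_\nu(O)/\chi_\nu(1)$ and $\chi_\lambda(1)=\binom mv\chi_\nu(\Omega)$.*

*Proof.* Take dimensions in (3.3). The dimension corresponding to $\mathsf e_a^\perp\mathsf s_\nu$ is $\frac1{a!}\sum_{\tau\in\mathfrak S_a}\operatorname{sgn}(\tau)\chi_\nu(\tau)$, which gives the second formula.

For the first, let $\mathfrak S_m\times\mathfrak S_v$ act on the span of the injective $v$-tuples in $(\mathbb C^m)^{\otimes v}$. By Pieri's rule, the $\nu$-isotypic part contains only $\lambda$ and representations of $\mathfrak S_m$ with first row longer than $p$. The latter embed in the span of the injective $(v-1)$-tuples.

The vector $w=\bigotimes_l(e_{x_l}-e_{y_l})$ changes sign under each of the $v$ transpositions $(x_l\,y_l)$. No nonzero combination of $(v-1)$-tuples has this property, because each such tuple is fixed by one of the transpositions. So the $\nu$-component $w_\nu$ of $w$ is $\lambda$-isotypic, and
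$$\mathbb E\,\sigma w_\nu=\frac{\chi_\lambda(\sigma)}{\chi_\lambda(1)}\,w_\nu.$$
The coefficient of $\bigotimes e_{x_l}$ is $\chi_\nu(1)\chi_\nu(O)/v!$ on the left, and is $\chi_\nu(1)^2/v!$ in $w_\nu$. ∎

A *diagram* $D$ on $[j]$ is a sequence of marked permutations $(\tau_i,H_i)$, $1\le i\le k+2$, with the following properties:

- $\tau_1\cdots\tau_{k+2}=1$;
- $\operatorname{supp}\tau_i\subset H_i$ for $i=k+1,k+2$;
- every orbit of the group generated by the $\tau_i$ meets some $H_i$.

Its weight is
$$
W(D)=(-1)^{\sum|H_i|}\operatorname{sgn}(\tau_{k+1}\tau_{k+2})\,(n)_{j-|H_{k+1}|}\,(n)_{j-|H_{k+2}|}\prod_{i\le k}P_i(\tau_i,H_i).
$$

**Proposition 4.2.** *For $j\le n/4$ we have $j!\,G_j=\sum_DW(D)$.*

*Proof.* In Lemma 3.1, consider the sets $A$ of size $u=j-v$. By symmetry we may take $A=\{x_l:l\notin V\}$, where $V\subset[j]$ has $v$ elements. Condition on the $\sigma_i$ preserving $A$ and on their restrictions to $A$. Their restrictions to $A^c$ are then independent and uniform in conjugacy classes.

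By Lemma 4.1, the conditional expectation of $Q_{n-j}$ is $\binom{n-u}v^2v!$ times the coefficient of $1$ in $O_1\cdots O_k\Omega^2$. Also,
$$
\binom nu(n)_u\binom{n-u}v^2v!=\frac{(n)_j^2}{j!}\binom jv,\qquad\frac{(n)_j}{(n-j+|H|)_{|H|}}=(n)_{j-|H|}.
$$
Hence $j!\,G_j$ is a sum over the sequences having the first two properties of a diagram, and over the unions of orbits $V$ that contain all the $H_i$. The summand is $W$ times $-1$ for each orbit outside $V$. The sum over $V$ vanishes unless the third property holds. ∎

### 4.2. Cumulants

Let $F$ be a function on the subsets of a finite set $I$, with $F(\varnothing)=1$. Its *cumulants* are defined by $F(T)=\sum_\pi\prod_{B\in\pi}\kappa_F(B)$, where $\pi$ runs over the partitions of $T$. For $\zeta\ge1$ put
$$
|F|_\zeta=\sum_{\pi\text{ a partition of }I}\zeta^{|I|-|\pi|}\prod_{B\in\pi}|\kappa_F(B)|.
$$
Clearly,
$$
|\kappa_F(I)|\le\zeta^{1-|I|}|F|_\zeta.\tag{4.2}
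$$

**Lemma 4.3.** (i) *We have $|FF'|_\zeta\le|F|_\zeta|F'|_\zeta$.*

(ii) *For a map $\iota:I\to I'$, the function $T\mapsto F(\iota^{-1}T)$ has norm at most $|F|_\zeta$.*

(iii) *If $F(T)=(n)_{|T|}$ and $\zeta|I|\le n/2$, then $|F|_\zeta\le(2n)^{|I|}$ and $|1/F|_\zeta\le(2/n)^{|I|}$.*

*Proof.* Every function on the lattice of partitions of $I$ has a unique expansion $\sum c_\pi\mathbf 1_{\ge\pi}$. Give it the norm $\sum|c_\pi|\zeta^{|I|-|\pi|}$. The function $\pi'\mapsto\prod_{B\in\pi'}F(B)$ then has norm $|F|_\zeta$.

We have $\mathbf 1_{\ge\pi}\mathbf 1_{\ge\pi'}=\mathbf 1_{\ge\pi\vee\pi'}$, and the rank $|I|-|\pi|$ is subadditive under joins. This proves (i). The partition of $I'$ generated by the image of $\pi$ has rank at most that of $\pi$. This proves (ii).

In (iii), order $I$. The function on the lattice is $\prod_l(n-\sum_{l'<l}u_{l'l})$, where $u_{l'l}$ indicates that $l'$ and $l$ lie in one block. Each $u_{l'l}$ has norm $\zeta$. So each factor has norm at most $2n$, and its inverse has norm at most $2/n$. ∎

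Call a cycle of a marked permutation *marked* if it meets $H$. The *size* of a cycle is its length, increased by $1$ if it is marked. Fix $(\tau,H)$. We regard $P_i$ as a function on sets of cycles of $\tau$, by imposing only those conditions (4.1) that belong to the given cycles.

**Lemma 4.4.** *Let $j\le n/4$, and let $T$ be a set of $r$ cycles of total size $t\ge2$. Then*
$$
|\kappa_{P_i}(T)|\le s_i\,r!\,(C/n)^t .
$$

*Proof.* The arrows (4.1) belonging to an unmarked cycle form a cycle. Those belonging to a cycle with $b\ge1$ marks form $b$ paths, each with at least two points. Call these cycles and paths *pieces*. Suppose that $T$ gives $q$ pieces, with $p_1,\dots,p_q$ points, and put $p=\sum p_u$. Then
$$p\le2t,\qquad p\le n/2,\qquad p-q=t-r.$$

Fix $\sigma^0\in\mathcal C_i$. An *embedding* of a piece is an injection into $[n]$ that takes its arrows to arrows of $\sigma^0$. It is determined by the image of any one point. So a piece has at most $n$ embeddings, and at most $s_i$ if it has two or more points.

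If all pieces are single points, then $r\ge2$. In that case replace one of the $r$ events by its complement, which only changes the sign of the joint cumulant. The corresponding point must then be sent to the support of $\sigma^0$. In every case, therefore, we may assume that the first piece has at most $s_i$ embeddings.

The probability of the events is $Z/(n)_p$, where $Z$ counts systems of disjoint embeddings. The same formula holds for each subset of $T$. Regard $Z$ as a function on sets of pieces. Its cumulant is obtained by summing, over all systems of embeddings, the quantity $\sum(-1)^{\#\text{edges}}$ taken over the connected spanning subgraphs of the overlap graph. Penrose's inequality [19] states that, for any finite graph, this quantity is bounded in absolute value by the number of spanning trees.

Thus $|Z|_\zeta$ is bounded by a sum over forests on the pieces, with weight $\zeta$ for each edge. Root the trees, making the first piece a root. Once the parent $u'$ of a piece $u$ is embedded, $u$ has at most $p_up_{u'}$ embeddings that overlap it. With $\zeta=n/(2p)$ we obtain
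$$
|Z|_\zeta\le s_i\prod_{u>1}(n+\zeta p_up)\le s_i\,n^{q-1}e^{p/2}.
$$
By (4.2) and Lemma 4.3,
$$
|\kappa_{P_i}(T)|\le(2p/n)^{r-1}\,s_i\,n^{q-1}e^{p/2}\,(2/n)^p .
$$
The exponent of $n$ is $-t$, and $(2p)^{r-1}\le r!\,e^{2p}$. ∎

### 4.3. Summation over diagrams

**Proposition 4.5.** *There is an absolute constant $M_0\ge4$ such that, whenever $M_0\le M\le n/j$,*
$$
|a_j|\le\frac nM\bigl(CM^2e^{-K+CK/M}\bigr)^j .
$$

*Proof.* Put $N=Mj$ and $\zeta=n/N$. The number $j!\,a_j$ is the cumulant on $[j]$ of the function $T\mapsto|T|!\,G_{|T|}$.

A diagram restricts to a diagram on any union of its orbits, and diagrams on disjoint sets combine into one. Let $W_D$ be the weight of the restriction of $D$, regarded as a function on sets of orbits. By Proposition 4.2 and Möbius inversion, $j!\,a_j$ is the sum over $D$ of the cumulant of $W_D$ on the set of all orbits. If $D$ has $o(D)$ orbits, (4.2) gives
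$$
j!\,|a_j|\le\sum_D\zeta^{1-o(D)}|W_D|_\zeta .\tag{4.3}
$$
We bound the factors of $W_D$ separately, using Lemma 4.3. The sign is multiplicative over orbits, so it has norm $1$.

The norm $|P_i|_\zeta$ is a sum over the partitions of the cycles of $\tau_i$ into groups. A group consisting of one unmarked fixed point contributes $1-s_i/n$. Call the other groups *active*. If their total size is $t'$, then the inactive groups together contribute at most $e^{-s_ij/n}e^{t'}$. We absorb $e^{t'}$ into the constant of Lemma 4.4. Apart from the factor $e^{-s_ij/n}$, an active group of $r$ cycles and size $t$ then contributes at most
$$
\theta_i\,r!\,(C/N)^t\,\zeta^{r-t},\qquad\theta_i=s_i/\zeta.\tag{4.4}
$$

For $i>k$, the falling factorial has norm at most $(2n)^jn^{-|H_i|}$. Declare each cycle of $\tau_i$ inside $H_i$ to be an active group by itself, and put $\theta_i=N$. Then $n^{-|H_i|}$ is also bounded by the product of the expressions (4.4). Note that $\sum_i\theta_i=(K+2)N$.

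The sum of $t-r$ over all active groups equals the number of marked cycles plus $\sum_i(j-\operatorname{cyc}\tau_i)$. The first number is at least $o(D)$. The second is at least $2j-2o(D)$, by the Riemann–Hurwitz formula. So (4.3) becomes
$$
j!\,|a_j|\le\zeta\,(2N)^{2j}e^{-Kj}\,\Sigma,\qquad\Sigma=\sum\ \prod_{\text{active groups}}\theta_i\,r!\,(C/N)^t,\tag{4.5}
$$
where the sum runs over diagrams together with their groupings.

Use the factor $r!$ to order the cycles in each group. Order the $b_i$ active groups of $\tau_i$ as well, dividing by $b_i!$, and concatenate over $i$. The result is a list of $b=\sum b_i$ groups. Together with the numbers $b_i$, it determines the diagram and the grouping. The product of all cycles in the list is $1$, and each orbit on $[j]$ contains a marked cycle. Summing over the $b_i$, we find
$$
\Sigma\le\sum_b\frac{((K+2)N)^b}{b!}\sum_{\text{lists of }b\text{ groups}}(C/N)^{\text{total size}} .
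$$

Fix the *shape* of a list: the lengths of its cycles, which of them are marked, and the division into groups. Let $t$ be the total size and $\mu$ the number of marked cycles. There are at most $j^{t-\mu}$ choices of the cycles and at most $2^t$ choices of the marks. An admissible choice has excess at least $j-\mu$. By Lemma 2.1, applied in $\mathfrak S_j$, the fraction of admissible choices is at most $C^{j+t}j^{\mu-j}$; this is trivial if $\mu>j$. So there are at most $C^{j+t}j^{t-j}$ lists of the given shape.

A single group of size $t$ has at most $4^t$ shapes, and $t\ge2$. For $M_0$ large enough, it follows that
$$
\Sigma\le C^jj^{-j}\exp\Bigl((K+2)N\sum_{t\ge2}(C/M)^t\Bigr)\le C^jj^{-j}e^{CKj/M}.
$$
Substitute this into (4.5) and use $j!\ge(j/e)^j$. ∎

For $K\ge M_0$ and $j\le n/M_0$, take $M=\min(K,n/j)$. Then $K/M\le1+Kj/n$ and $M^{2j-1}\le K^{2j-1}$, which gives the first inequality of (1.3). With the constant $C$ of that inequality, we now fix
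$$
\delta=\min\Bigl(\frac1{M_0},\frac1{4C}\Bigr),\qquad J=\lfloor\delta n\rfloor .
$$
The second inequality of (1.3) holds for $j\le J$ as soon as $CK^2\le e^{K/4}$.

## § 5. Estimating the remainder

**Theorem 5.1.** *If $n$ and $K$ exceed suitable absolute constants, then $|\mathbb E\,R(\hat\sigma_1\cdots\hat\sigma_k)|\le e^{-cKn}$.*

Throughout this section $n$ and $K$ are large, and $\alpha=2^{-65}\delta$. Since $s_i\le n$, we can cut $\sigma_1,\dots,\sigma_k$ into three consecutive segments, each of total support at least $Kn/4$. Let $f_1,f_2,f_3$ be the laws of the three corresponding partitioned permutations. We denote the permutations of the middle segment by $\beta_1,\dots,\beta_l$, and their total support by $S$.

The outer segments will supply functions with small maximum, and the middle segment will supply a contraction in $\ell^2$.

### 5.1. Two rare events

Call a block *giant* if it has at least $(1-\alpha)n$ points. Put
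$$
\beta_i'=(\beta_{i+1}\cdots\beta_l)^{-1}\beta_i(\beta_{i+1}\cdots\beta_l).
$$
Call the tuple $(\beta_i)$ *exceptional* if, for some set $U$ with $|U|\le2\alpha n$,
$$
\sum|U\cap\operatorname{supp}\beta_i|\ge S/32\qquad\text{or}\qquad\sum|U\cap\operatorname{supp}\beta'_i|\ge S/32 .
$$

**Lemma 5.2.** *The parts of $f_1$ and $f_3$ without a giant block, and the part $f_2^{\rm exc}$ of $f_2$ coming from exceptional tuples, each have norm at most $(CK)^{3n}e^{-cKn}$.*

*Proof.* If there is no giant block, the permutations of the segment preserve a set $U$ with $\alpha n\le|U|\le(1-\alpha)n$. Fix $U$. In the model of Lemma 2.1, the set $X_i$ contains at least $s_i/3$ disjoint pairs $\{\xi,u_i\xi\}$. Reveal the images of $\lceil\alpha s_i/8\rceil$ of these pairs in turn. At most $\alpha n/2$ points are used, so each pair is separated by $U$ with conditional probability at least $\alpha/2$. Hence $U$ is invariant under the whole segment with probability at most $e^{-cKn}$.

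Condition on this event and on the cycle types of the restrictions to $U$. The restrictions to $U$ and to $U^c$ are then independent and uniform in their classes. Lemma 2.1, applied to both sets, bounds the conditional expectation of $n^{\operatorname{ex}}$ by $(CK)^{3n}$. Summation over $U$ proves the first claim.

The map $(\beta_i)\mapsto(\beta_i')$ is a bijection of the product of the classes. It preserves the generated group, and $\beta'_l\cdots\beta'_1=\beta_1\cdots\beta_l$. So the second assertion of Lemma 2.1 applies to both conditions defining an exceptional tuple. After summation over $U$, it gives
$$
\|f_2^{\rm exc}\|\le(CK)^{3n}\,2^S(2\alpha)^{S/32-n}\le(CK)^{3n}\,2^{-S}.\qquad∎
$$

### 5.2. Averaging over part of a conjugacy class

Roichman's theorem [20] states that there are absolute constants $b>0$ and $0<q_0<1$ such that, for all large $m$, all $\lambda\vdash m$ and all $\sigma\in\mathfrak S_m$,
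$$
\frac{|\chi_\lambda(\sigma)|}{\chi_\lambda(1)}\le\max\Bigl(\frac{\lambda_1}m,\frac{\lambda_1'}m,q_0\Bigr)^{b\,|\operatorname{supp}\sigma|}.\tag{5.1}
$$
Here $\lambda_1'$ is the length of the first column. We need a version in which some values of $\sigma$ are held fixed.

**Lemma 5.3.** *Let $Y\subset[n]$ with $|Y|\ge(1-6\alpha)n$. Let $\sigma\in\mathfrak S_n$ move $s$ points, at most $s/4$ of which lie outside $Y$. If a vector $v$ in a unitary representation of $\mathfrak S_n$ has no long components under $\mathfrak S_Y$, then*
$$
\bigl\|\mathbb E_{\gamma\in\mathfrak S_Y}\,\gamma\sigma\gamma^{-1}v\bigr\|_2\le e^{-cs}\|v\|_2 .
$$

*Proof.* We first choose $q=\lceil s/16\rceil$ transpositions $t_u=(x_u\,y_u)$ that do not commute with $\sigma$, in such a way that the sets $Z_u=\{x_u,y_u,\sigma^{-1}x_u,\sigma^{-1}y_u\}$ are disjoint and lie in $Y$.

At each step, let $Z$ be the union of $Y^c$ and the sets already chosen. Then $Z\cup\sigma Z$ contains fewer than $s$ moved points, and at most $3n/4$ points in all. Outside it we can therefore pick a moved point $x_u$ and a point $y_u\notin\{x_u,\sigma x_u\}$. This gives the next transposition.

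The commutator $d_u=\sigma^{-1}t_u\sigma t_u$ is nontrivial and is supported in $Z_u$. Averaging the conjugates of $\sigma$ over the group generated by the $t_u$ gives $\sigma\Phi$, where $\Phi=\prod_u(1+d_u)/2$. Consequently,
$$
\|\mathbb E\,\gamma\sigma\gamma^{-1}v\|_2^2=\|\mathbb E\,\gamma\sigma\Phi\gamma^{-1}v\|_2^2\le\mathbb E\,\|\Phi\gamma^{-1}v\|_2^2=\langle\mathbb E\,\gamma\Phi^*\Phi\gamma^{-1}v,v\rangle .
$$
The last operator is central in $\mathbb C\mathfrak S_Y$. It acts by the normalized characters of
$$\Phi^*\Phi=\prod_u\frac{2+d_u+d_u^{-1}}4.$$
A partition of $|Y|$ that is not long has rows and columns of length at most $(1-\delta)n\le(1-\delta/2)|Y|$. Expand the product and apply (5.1). For such a partition, the normalized character of $\Phi^*\Phi$ is at most $((1+e^{-c})/2)^q$. ∎

### 5.3. Proof of Theorem 5.1

By Lemma 3.2 and Corollary 2.2, conjugation-invariant functions satisfy
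$$
\sum_x|R(x)|\,\bigl(|f|*|f'|*|f''|\bigr)(x)\le C^n\|f\|\,\|f'\|\,\|f''\|.\tag{5.2}
$$
By Lemma 5.2, we may therefore replace $f_1$ and $f_3$ by their parts with a giant block, at the cost of an error $(CK)^{9n}e^{-cKn}$.

*Frames.* A partitioned permutation with giant block $B$ is uniquely written as $(\tau\rho,\pi)$, where $\tau\in\mathfrak S_B$ and $\rho$ fixes $B$ pointwise. Call $(\rho,\pi)$ its *frame*. For $i=1,3$, let $f_i^\sharp(x)$ be the maximum of $f_i$ over the elements with the same frame as $x$. Then
$$
\|f_i^\sharp\|\le4^n\|f_i\|.\tag{5.3}
$$
Indeed, for a fixed frame $f_i$ is a class function of $\tau$, and
$$\sum_{\tau\in\mathfrak S_B} n^{\operatorname{cyc}\tau}=n(n+1)\cdots(n+|B|-1)\le4^n|B|!.$$
Each conjugacy class contributes at least $|B|!$ to this sum, because the centralizer of $\tau$ has order at most $n^{\operatorname{cyc}\tau}$.

Fix frames $(\rho_1,\pi_1)$ and $(\rho_3,\pi_3)$ for the outer segments. Let $B$ and $B'$ be their giant blocks, with complements $U$ and $U'$. Let $\varphi\in\mathbb R\mathfrak S_B$ be obtained from $\sum_\tau f_1(\tau\rho_1,\pi_1)\tau$ by removing the long components. By Lemma 3.3, using $\varphi$ in place of $f_1$ does not change the expectation of $R$. By Lemma 3.2, the central projector onto the long components has $\ell^1$-norm at most $C^n$. Hence
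$$
|\varphi(\tau)|\le C^nf_1^\sharp(\rho_1,\pi_1).\tag{5.4}
$$

*Traces.* Put $\beta=\beta_1\cdots\beta_l$ and define
$$
V_l=U'\cup\beta^{-1}(U),\qquad V_{i-1}=\beta_i(V_i),\qquad D_i=U\cup V_i .
$$
The *trace* of the tuple $(\beta_i)$ consists of $V_l$ and the restrictions $\beta_i|_{D_i}$. Any tuple with the same restrictions to these sets $D_i$ has the same set $\beta^{-1}(U)$, and so has the same trace. Given the trace, the $\beta_i$ are therefore independent, and each is uniform among the elements of its class with the prescribed restriction.

The trace also determines the join $\pi$ of $\pi_1$, $\pi_3$ and the orbit partition of the $\beta_i$. Indeed, $B$ is a block of $\pi_1$, and the connections of the points of $U$ to each other and to $B$ can be read from the restrictions $\beta_i|_U$.

Fix a trace, and let $\bar\beta_i\in\mathbb R\mathfrak S_n$ be the conditional mean of $\beta_i$. The conditional contribution of our two frames is
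$$
X=\langle\rho_1\varphi\,\bar\beta_1\cdots\bar\beta_l,\Psi\rangle,\qquad\Psi(w)=\sum_{\tau'\in\mathfrak S_{B'}}f_3(\tau'\rho_3,\pi_3)\,R(w\tau'\rho_3,\pi).
$$
Here $R$ is taken to be zero if the permutation does not preserve the blocks of $\pi$.

Let $X^\sharp$ and $\Psi^\sharp$ be the same expressions with $\varphi,f_3,R$ replaced by $f_1^\sharp,f_3^\sharp,|R|$. Then $|\Psi|\le\Psi^\sharp$, and $\Psi^\sharp$ is invariant under right multiplication by $\mathfrak S_{B'}$. By (5.4), we always have $|X|\le C^nX^\sharp$.

The numbers $m_i=|D_i\cap\operatorname{supp}\beta_i|$ depend only on the trace. Note that $|V_i\cap\operatorname{supp}\beta_i|=|V_l\cap\operatorname{supp}\beta_i'|$ and $|V_l|\le2\alpha n$. So if $\sum m_i>S/16$, then every tuple with this trace is exceptional. We claim that otherwise
$$
|X|\le C^ne^{-cKn}X^\sharp.\tag{5.5}
$$

*Contraction.* Let $\Gamma_i$ be the pointwise stabilizer of $V_i$. Then
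$$\Gamma_0\subset\mathfrak S_B,\qquad \Gamma_l\subset\mathfrak S_{B'},\qquad \Gamma_{i-1}\beta_i=\beta_i\Gamma_i,$$
and the last coset depends only on the trace.

Let $v$ be the restriction of $\rho_1\varphi$ to a coset $w\Gamma_0\subset\rho_1\mathfrak S_B$. Restriction to a coset commutes with the right action of $\Gamma_0$, so $v$ has no long components for this action. By induction, $v\bar\beta_1\cdots\bar\beta_i$ is supported on $w\beta_1\cdots\beta_i\Gamma_i$ and has no long components for the right action of $\Gamma_i$.

Let $Y_i$ be the complement of $D_i\cup\beta_i(D_i)$. Then $|Y_i|\ge(1-6\alpha)n$ and $\mathfrak S_{Y_i}\subset\Gamma_{i-1}$. The conditional law of $\beta_i$ is invariant under conjugation by $\mathfrak S_{Y_i}$, and $\beta_i$ moves at most $2m_i$ points outside $Y_i$.

Thus Lemma 5.3 applies to the $i$th right multiplication whenever $m_i\le|\operatorname{supp}\beta_i|/8$. Since $\sum m_i\le S/16$, these indices carry total support at least $S/2$. The other multiplications do not increase the $\ell^2$-norm. Using (5.4), we get
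$$
\|v\bar\beta_1\cdots\bar\beta_l\|_2\le e^{-cKn}\|v\|_2\le C^ne^{-cKn}f_1^\sharp(\rho_1,\pi_1)\,|\Gamma_0|^{1/2}.
$$
The function $\Psi^\sharp$ is constant on $w\beta\Gamma_l=w\Gamma_0\beta$. By the Cauchy–Schwarz inequality on this coset,
$$
|\langle v\bar\beta_1\cdots\bar\beta_l,\Psi\rangle|\le C^ne^{-cKn}f_1^\sharp(\rho_1,\pi_1)\sum_{w'\in w\Gamma_0}\Psi^\sharp(w'\beta).
$$
Summation over the cosets $w\Gamma_0$ proves (5.5).

Finally, average over the traces and sum over the frames. By (5.2), (5.3) and Lemma 5.2, the total is at most
$$
C^n\|f_1^\sharp\|\bigl(e^{-cKn}\|f_2\|+\|f_2^{\rm exc}\|\bigr)\|f_3^\sharp\|\le(CK)^{9n}e^{-cKn}.
$$
For large $K$ the factor $(CK)^{9n}$ is absorbed by decreasing $c$. ∎

## § 6. Asymptotics of Hurwitz numbers

### 6.1. Proof of Theorem 1.1

The bounds (1.3) were proved in § 4. Put $A(z)=\sum_{j=1}^Ja_jz^j$. The Taylor coefficients of $e^{A(z)}$ up to order $J$ are $G_0,\dots,G_J$. By (1.3), we have $|A(z)|\le n$ for $|z|\le e^{K/4}$. Cauchy's inequalities give
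$$
\Bigl|e^{A(1)}-\sum_{j=0}^JG_j\Bigr|\le2e^{n-\delta Kn/4},\qquad e^{A(1)}\ge e^{-n}.
$$
Together with (3.2) and Theorem 5.1, this proves (1.2) for large $K$ and all $n$ above an absolute constant $n_0$.

Now let $5\le n\le n_0$, and note that $k\ge K$. Every irreducible representation of $\mathfrak S_n$ of dimension greater than one is faithful, and $\mathfrak S_n$ has trivial centre. So its normalized character has absolute value less than $1$ on every nontrivial class. The Frobenius formula gives
$$n!\,\mathbb P(\sigma_1\cdots\sigma_k=1)=2+O(e^{-cK}).$$
Each $\sigma_i$ preserves a given nonempty proper subset with probability at most $1-1/n!$, so intransitivity has probability $O(e^{-cK})$. Thus $h/E=1+O(e^{-cK})$, while $A(1)=O(e^{-K/2})$. After decreasing $c$ and increasing $K_0$, we obtain (1.2) in this case too. ∎

### 6.2. Proofs of the corollaries

*Proof of Corollary 1.2.* In case (i), the first bound of (1.3) shows that $a_2,a_3,a_4\to0$. The second gives $\sum_{5\le j\le J}|a_j|\le2ne^{-5K/2}\to0$.

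In case (ii), we also have $a_1\to0$. Indeed, $|a_1|\le CnKe^{-K}$ if $K\le n$, and $|a_1|\le ne^{-n/2}$ otherwise.

In case (iii), formula (1.1) with $s_i=2$ and $k=Kn/2$ reads
$$
a_1=n^2\Bigl(1-\frac2n\Bigr)^k\Bigl[\Bigl(1-\frac1n\Bigr)^2\Bigl(1-\frac2{(n-1)(n-2)}\Bigr)^k-1\Bigr]\sim-n(K+2)e^{-K}.
$$
This tends to $-e^{-t}$, and (i) applies. ∎

*Proof of Corollary 1.3.* Fix $j$. By (3.3), each $\chi_\Lambda$ is a polynomial, independent of $n$, in the numbers of cycles of lengths $1,\dots,j$. Give the number of $\ell$-cycles degree $\ell$. Then this polynomial has degree $j$, and the $j$th power of the number of fixed points has a positive coefficient in it. In particular, the normalized value of $\chi_\Lambda$ on a transposition is a rational function of $n$ of the form $1-2j/n+O(n^{-2})$.

Let $\tau_n=T/n$, and let $x_n$ be the cycle numbers divided by $n$. It follows that
$$
a_j=e^{-2j\tau_n}\sum_{p\ge1}n^pF_{j,p}(\tau_n,x_n)+O(1),
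$$
where the sum is finite and the $F_{j,p}$ are universal polynomials.

The possible limits of $\tau_n$ and of the coordinates of $x_n$ with $\ell\le j$ fill a set with nonempty interior. Since $|a_j|\le n$, all $F_{j,p}$ with $p>1$ vanish identically. Therefore $a_j/n\to e^{-2j\tau}F_{j,1}(\tau,x)$.

Since $K\ge2\tau_n$, the estimate (1.3) gives the stated bound on the terms. It also allows us to pass to the limit in (1.2) by dominated convergence. The value of $F_1$ follows from (1.1). ∎

### 6.3. On smaller genus

We have not computed $K_0$, and the value implicit in the proof is large. Since $K\le k$, Theorem 1.1 does not cover data with few branch points, such as Belyi functions. Nor does it cover fixed genus and growing degree. The reason is that the estimates of §§ 2 and 5 lose factors $C^n$, which we recover only by taking $K$ large.

One half of the picture holds without any restriction. For $K\le K_0$, Lemma 2.1 with $q=n-1$ gives $h\le C^nE$. Theorem 1.1 gives the same bound for $K\ge K_0$, and it is trivial for $n\le4$. Thus $h\le C^nE$ for every ramification datum. Whether the growth rate in Corollary 1.3 exists for all $\tau$ with positive limiting ratio $g/n$ is not decided here.
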